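\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

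\title[Quasilinear Maxwell equations in composite media]{Wellposedness and homogenization of quasilinear Maxwell equations in composite media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the quasilinear Maxwell system with absorbing boundary conditions in composite media. The nonlinear material laws are merely piecewise H\"older continuous in space, and they oscillate with a small period $\ep$ outside a thin set of defects. For large data we construct a unique maximal solution, bound its existence time from below independently of $\ep$, and characterize blow-up by the sup-norm of the time derivative. We then homogenize this quasilinear hyperbolic system without a smallness condition. The solutions exist on a given time interval with uniformly bounded time derivatives if and only if the homogenized system has a regular solution there, and in this case they converge to it, including the correctors. The proof replaces spatial Sobolev regularity by a Banach algebra of nearly periodic fields, in which we solve the static problem uniformly in $\ep$.
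\end{abstract}

\maketitle

\section{Introduction}

Maxwell's equations govern the propagation of light, and in a medium with an instantaneous nonlinear response they form a quasilinear symmetric hyperbolic system. The local theory of such systems on the full space is due to Kato \cite{Ka}. On domains, it was developed for the Maxwell system in $\cH^m$, $m\ge3$, by Spitz \cite{Sp} for perfectly conducting walls and by Schnaubelt and Spitz for absorbing boundaries \cite{SS1} and for interfaces \cite{SS2}; see also the earlier existence result \cite{PZ}. These works differentiate the material laws at least three times in space and control the solution by its spatial Lipschitz norm.

Many materials in nonlinear optics are composites, however. Their laws jump and oscillate on a scale $\ep$ far below the wavelength. The field gradients then have the size $1/\ep$ in each phase, and the above results give no existence time which is uniform in $\ep$. In physics one replaces the composite by a homogeneous medium with an effective nonlinear law, see \cite{SB} or \cite{SH}. To justify this step, one has to show that the waves do not break down on the microscopic scale while the effective equation still has a regular solution. In this paper we prove this statement in three space dimensions, for large fields and discontinuous media.

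The homogenization of linear Maxwell equations is classical, see \cite{BLP}, and monotone nonlinear conductivities were treated in \cite{We}. In these cases global solutions exist and satisfy uniform energy bounds. Nonlinear interface problems with retarded laws were solved in \cite{DIW}. For quasilinear waves in one-dimensional layered media, \cite{LY} derives effective equations formally and studies them numerically. Static nonlinear composites are much better understood, see e.g.\ \cite{Al}, \cite{AFK} and \cite{NS}. We are not aware of an earlier wellposedness result for quasilinear Maxwell equations with H\"older continuous laws, nor of a uniform existence or homogenization theorem for them in composite media.

We investigate the system
\begin{equation}\label{eq:maxwell0}
\begin{aligned}
\partial_t\theta_e(x,E)&=\curl H+f_e, \qquad &&x\in G,\\
\partial_t\theta_m(x,H)&=-\curl E+f_m, &&x\in G,\\
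H\times\nu&=\nu\times(\zeta\,(E\times\nu)), &&x\in\Sigma,
\end{aligned}
\end{equation}
on a bounded domain $G\subset\RR^3$ with smooth boundary $\Sigma$ and outer unit normal $\nu$. The boundary conductivity $\zeta=\zeta(x)$ is positive definite. The fields $u=(E,H)$ vanish for $t\le0$ and are driven by currents $f=(f_e,f_m)$ of arbitrary size. Nonzero initial fields are discussed in Remark~\ref{rem:data}.

The derivative of $\theta=(\theta_e,\theta_m)$ with respect to $u$ is symmetric, bounded and positive definite, as for a saturable Kerr law. In space, $\theta$ is H\"older continuous on the scale $\ep$ between interfaces of class $C^{1,\gamma}$. It has the form $\Theta(x,x/\ep,u)$ with a periodic second argument, except on a thin set. Thus we cover bodies with sharp edges of the microstructure along smooth surfaces, as well as point, line and plane defects. For $\ep=1$ no periodicity is required. In Theorems~\ref{thm:lwp} and \ref{thm:hom} we prove the following facts.
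\begin{enumerate}
\item[(1)] Problem \eqref{eq:maxwell0} has a unique maximal solution, which depends continuously on $f$. Its existence time has a lower bound independent of $\ep$.
\item[(2)] The solution can only blow up if $\|\partial_tu(t)\|_\infty$ becomes unbounded.
\item[(3)] For small $\ep$ the solutions exist on $[0,T]$ with uniformly bounded time derivatives if and only if the homogenized Maxwell system has a regular solution on $[0,T]$. They then converge to this solution, and strongly so after taking the corrector into account.
\end{enumerate}

In contrast to \cite{SS1}, we do not consider interior conductivities, field dependent $\zeta$, or laws coupling $E$ and $H$. For the unsaturated Kerr law we obtain the assertions only as long as the fields stay below a fixed level, see Remark~\ref{rem:kerr}. We prove no rate of convergence, and nothing beyond the blow-up of the homogenized solution.

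The spatial part of \eqref{eq:maxwell0} has constant coefficients, so that the energy estimates for $\partial_t^ku$ only involve time derivatives of the material law. Combining such estimates with elliptic regularity is an idea of Dafermos and Hrusa \cite{DH}, which was used for smooth Maxwell systems in \cite{LPS} and \cite{PS}. The difficulty in a composite is to bound $\partial_tu$ uniformly. This function solves a static problem with the coefficient $\partial_u\theta(x,u)$, which is not periodic and inherits all oscillations and boundary layers of $u$. We therefore introduce a Banach algebra $X$ of fields which are close to a periodic or constant function on most scales, and we show that the static problem maps $X$ into itself. Here we follow the large-scale regularity theory of Avellaneda and Lin \cite{AL}, in the quantitative form of Armstrong and Smart \cite{ASm}. For linear equations with boundaries, defects or interfaces we refer to \cite{Sh}, \cite{BJL} and \cite{Jo}, and for equations linearized at an oscillating solution to \cite{AFK}.

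In Section~\ref{sec:aux} we state the assumptions and introduce $X$. We also show that the absorbing boundary condition reduces the static Maxwell system to Dirichlet problems. These are estimated in Section~\ref{sec:static}. Section~\ref{sec:lin} treats the linearized evolution equation, and Section~\ref{sec:lwp} the nonlinear one. In the last section we pass to the limit $\ep\to0$. The limit then improves the uniform bounds, which allows us to continue the solutions.

\section{Auxiliary results and notation}\label{sec:aux}

We denote open balls by $B(x,r)$ and the norm of $L^p(G)$ by $\|\cdot\|_p$, and we put $\cH^1=W^{1,2}$. The notation for a function space does not indicate the dimension of the range. On pairs of functions or vector fields, $\nabla$ and $\dv$ act on each entry. We often write $\theta(u)$ for $\theta(x,u(x))$.

Let $\zeta$ be a smooth field of symmetric positive definite maps on the tangent planes of $\Sigma$. We fix a smooth compact surface $\Gamma\subset G$ without boundary, which may be empty or disconnected. The components $G_j$ of $G\setminus\Gamma$ are the macroscopic parts of the medium. By $C^\alpha_\Gamma$ we denote the space of functions which are $\alpha$--H\"older continuous on each $G_j$.

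Fix $\eta,\gamma\in(0,1)$ and $K\ge1$. A \emph{medium of scale} $\ep\in(0,1]$ consists of a law $\theta$ and a compact $C^1$--surface $S$ without boundary, $\Gamma\subseteq S\subset G$, with the following properties.
\begin{enumerate}
\item[(A1)] We have $\theta(x,u)=(\theta_e(x,E),\theta_m(x,H))$ for $u=(E,H)\in\RR^6$ and $\theta(x,0)=0$. The matrix $\chi=\partial_u\theta$ is symmetric, $\eta I\le\chi\le\eta^{-1}I$, and $\|\chi(x,\cdot)\|_{C^4_b}\le K$.
\item[(A2)] Let $x\in\Sigma\cup S$. After a rigid motion taking $x$ to $0$, the set $\Sigma\cup S$ is given in $B(0,\ep/K)$ by $x_3=g(x')$, where $g(0)=0$ and $|\nabla g(x')|\le K(|x'|/\ep)^\gamma$. For $x$ and $\tilde x$ in the same component of $G\setminus S$ we have
\[\|\chi(x,\cdot)-\chi(\tilde x,\cdot)\|_{C^2_b}\le K(|x-\tilde x|/\ep)^\gamma.\]
\item[(A3)] There is a law $\Theta(x,y,u)$, measurable in $y\in\TT^3=\RR^3/\ZZ^3$, which satisfies (A1) for all $(x,y)$ and
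\[\|\partial_u\Theta(x,y,\cdot)-\partial_u\Theta(\tilde x,y,\cdot)\|_{C^2_b}\le K|x-\tilde x|^\gamma\]
for $x$ and $\tilde x$ in the same set $G_j$. Moreover, $\theta(x,\cdot)=\Theta(x,x/\ep,\cdot)$ outside a measurable set $N$ with $|N\cap B(x,r)|\le K\ep r^2$ for all $x$ and $r\ge\ep$.
\end{enumerate}
A typical example is a body in vacuum that contains a periodic array of separated particles, where those within distance $\ep$ of its surface are left out. One may also remove the particles along finitely many lines or planes. In each phase one can take $\theta_m(H)=H$ and
\[\theta_e(E)=\Big(a_0+\frac{a_1|E|^2}{1+|E|^2}\Big)E,\qquad a_0>0,\quad a_1\ge0.\]
For $\ep=1$ and large $K$, condition (A3) is void as one can choose $N=G$.

We fix an exponent $\alpha\in(0,\alpha_0]$. The number $\alpha_0\le\min\{\gamma,\frac1{12}\}$ is given by \eqref{def:alpha} and only depends on $\eta$ and $\gamma$. All constants $C$ may depend on $G$, $\Gamma$, $\zeta$, $\eta$, $\gamma$, $K$ and $\alpha$. Further dependence is indicated. We stress that they do not depend on $\ep$ or on the particular medium.

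A \emph{piece} of size $r\in(0,1]$ with center $x$ is a set $D=O\cap B(x,r)$ with $x\in\ol O$. Here $O$ is one of the sets $G_j$ if $r>\ep$, and a component of $G\setminus S$ if $r\le\ep$. A \emph{pattern} for $D$ is an $\ep\ZZ^3$--periodic function in $L^2_{\rm loc}(\RR^3)$ if $r>\ep$, and a constant if $r\le\ep$. We set $\|h\|_D=r^{-3/2}\|h\|_{L^2(D)}$. The pattern $h_D$ closest to $h$ in this norm is obtained by averaging $h$ over $(y+\ep\ZZ^3)\cap D$, respectively over $D$. We can thus assume that $h_D$ takes values in the closed convex hull of the range of $h$. Define
\begin{gather*}
o_r(h)=\sup_{D\text{ of size }r}\|h-h_D\|_D,\qquad m_r(h)=\sup_{x\in\ol G}\,r^{-3/2}\|h\|_{L^2(G\cap B(x,r))},\\
\omega(r)=r^\alpha+\min\{r/\ep,\ep/r\}^\alpha .
\end{gather*}
Each set $G\cap B(x,2r)$ is covered by a bounded number of pieces of size $r$, up to a null set. Our main space $X$ is given by the norm
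\[\|h\|_X=\|h\|_\infty+\sup_{0<r\le1}\frac{o_r(h)}{\omega(r)}\,.\]
We also need an interpolation space $Y$. Its norm $\|h\|_Y$ is the infimum of all $c$ such that for each $s\in(0,1]$ one can write $h=h_0+h_1$ with $\|h_0\|_2\le cs$ and $\|h_1\|_X\le cs^{-3/4}$.

The assumptions provide for each piece $D$ of size $r$ a law $\theta_D$ which satisfies (A1) and is a pattern in $x$, such that
\begin{equation}\label{est:law}
\|\mu_D\|_D\le C\omega(r)\qquad\text{for}\quad\mu_D(x)=\|\chi(x,\cdot)-\partial_u\theta_D(x,\cdot)\|_{C^2_b}\,.
\end{equation}
Indeed, fix $x_0\in D$ and take $\theta(x_0,\cdot)$ if $r\le\ep$ and $\Theta(x_0,x/\ep,\cdot)$ otherwise. In the second case the set $N$ contributes at most $C(\ep/r)^{1/2}$.

\begin{lem}\label{lem:X}
The following assertions hold with constants independent of $\ep$.
\begin{enumerate}
\item[(a)] $\|hk\|_X\le C\|h\|_X\|k\|_X$ and $\|hk\|_Y\le C\|h\|_X\|k\|_Y$.
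\item[(b)] $\|(\partial_u^j\chi)(u)\|_X\le C(1+\|u\|_X)$ for $j\in\{0,1,2\}$.
\item[(c)] $C^\alpha_\Gamma\hra X\hra Y\hra L^{9/2}(G)$ and $\cH^1(G)\hra Y$.
\item[(d)] $|h(x)-h(\tilde x)|\le C(|x-\tilde x|/\ep)^\alpha\|h\|_X$ for $x$ and $\tilde x$ in the same component of $G\setminus S$.
\item[(e)] The closed balls of $X$ and $Y$ are weakly closed in $L^2(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a) and (b) we compare with the patterns $h_Dk_D$ and $(\partial_u^{j+1}\theta_D)(u_D)$ and use \eqref{est:law}. The first two embeddings in (c) are clear. If $\|h\|_Y<1$, Chebyshev's inequality yields $|\{|h|>2s^{-3/4}\}|\le s^{7/2}$. So $h$ belongs to $L^p(G)$ for $p<14/3$. Next, let $h_1$ be the mollification on the scale $s$ of an extension of $h\in\cH^1(G)$. Then
\[s^{-1}\|h-h_1\|_2+s^{1/2}\|h_1\|_\infty+s^{3/2}\|\nabla h_1\|_\infty\le C\|h\|_{\cH^1}.\]
Hence $\|h_1\|_{C^{1/4}}\le Cs^{-3/4}\|h\|_{\cH^1}$, and $h$ is contained in $Y$. Part (d) is Campanato's characterization of H\"older spaces, see Chapter~III of \cite{Gi}. The balls of $X$ are convex and closed in $L^2(G)$, and thus weakly closed. For $Y$ one takes weak limits in the decompositions.
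\end{proof}

Let $\tr_tv=v\times\nu$ be the tangential trace. We define the Maxwell operator
\[Mv=(\curl v^2,-\curl v^1)\]
on the space $D(M)$ of all $v=(v^1,v^2)\in L^2(G)^6$ with $Mv\in L^2(G)^6$, $\tr_tv^i\in L^2(\Sigma)^3$, and $\tr_tv^2=\nu\times(\zeta\tr_tv^1)$. Green's formula and the Lax--Milgram lemma show that $M$ is m-dissipative in $L^2(G)^6$, cf.\ \cite{ELN}. Observe that $\dv Mv=0$. Problem \eqref{eq:maxwell0} now reads
\begin{equation}\label{eq:maxwell}
\chi(u)\partial_tu=Mu+f,\qquad u(t)=0\ \text{ for }t\le0.
\end{equation}
The next lemma says that all microscopic oscillations of a field in $D(M)$ are carried by potentials which vanish on $\Sigma$.

\begin{lem}\label{lem:K}
There is a linear map $\cK:D(M)\to\cH^1(G)^6$ such that $v-\cK v$ belongs to $\nabla\cH^1_0(G)^2$ and
\[\|\cK v\|_{W^{1,p}}\le C(\|v\|_2+\|Mv\|_p)\qquad\text{for } p\in\{2,4\}.\]
\end{lem}
\begin{proof}
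We use the Helmholtz decomposition $v^i=\nabla\ph^i+k^i$, where $\ph^i\in\cH^1(G)$ has mean zero, $\dv k^i=0$, and $k^i\cdot\nu=0$. Since $\curl k^i=\curl v^i$, the curl--div estimate bounds $k^i$ in $W^{1,p}(G)$ as asserted, see \cite{AS}. The boundary condition becomes
\[\nabla_\Sigma\ph^2\times\nu=b\nabla_\Sigma\ph^1+h\qquad\text{with}\quad b\xi=\nu\times(\zeta(\xi\times\nu)).\]
Here $h$ is formed from the traces of $k^i$ and thus bounded in $W^{1-1/p,p}(\Sigma)$, and $b$ is positive definite on the tangent planes. The left-hand side has zero surface divergence. So $\ph^1$ solves the elliptic equation $\dv_\Sigma(b\nabla_\Sigma\ph^1+h)=0$ on the closed surface $\Sigma$. Its trace is therefore bounded in $W^{2-1/p,p}(\Sigma)$, and then the same is true for $\ph^2$. Let $\psi\in W^{2,p}(G)^2$ be the harmonic extension of these traces. We set $\cK v=k+\nabla\psi$.
\end{proof}

We write $u_k=\partial_t^ku$. The solution space $Z(T)$ consists of all functions $u$ in $W^{3,\infty}((-\infty,T),L^2(G)^6)$ which vanish for $t\le0$ and satisfy
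\[\|u\|_{Z(T)}=\esssup_{t<T}\big(\|u(t)\|_X+\|u_1(t)\|_X+\|u_2(t)\|_Y+\|u_3(t)\|_2\big)<\infty.\]
By Lemma~\ref{lem:X}(e), the first three terms are then bounded for every $t\le T$, Minkowski's inequality holds in $X$ and $Y$ for $L^2$--valued integrals, and the closed balls of $Z(T)$ are complete in the metric of $L^\infty((0,T),L^2(G))$. A \emph{solution} of \eqref{eq:maxwell} up to time $T$ is a function $u\in Z(T)$ with values in $D(M)$ that fulfills this equation.

\section{Static apriori estimates}\label{sec:static}

We call a map $a:\RR^3\to\RR^3$ \emph{$\eta$--monotone} if
\[(a(\xi)-a(\xi'))\cdot(\xi-\xi')\ge\eta|\xi-\xi'|^2,\qquad|a(\xi)-a(\xi')|\le\eta^{-1}|\xi-\xi'|.\]
Then $a(\xi)-a(\xi')=A(\xi-\xi')$ for a uniformly elliptic matrix $A$. We can thus use two classical facts on scalar equations $\dv(A\nabla w+F)=0$ with measurable coefficients, see Chapter~8 of \cite{GT}, Chapter~V of \cite{Gi}, and \cite{Me}.

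By De Giorgi's theorem, for $F=0$ the norm of $w$ in $C^\sigma$ is locally bounded by its $L^2$--norm, also near a flat boundary on which $w$ vanishes. By Meyers' theorem, there is an exponent $q>2$ such that the $L^q$--mean of $\nabla w$ on a ball is bounded by $\|F\|_\infty$ and its $L^2$--mean on the doubled ball, also near a Lipschitz boundary on which $w$ vanishes. Moreover, $\|\nabla w\|_{L^q(\Omega)}\le C\|F\|_{L^q(\Omega)}$ if $w\in\cH^1_0(\Omega)$ on a Lipschitz domain $\Omega$. We fix $\sigma\in(0,1)$ and $q\in(2,3]$ which work for $\eta^3$--monotone maps on balls and on the nearly flat half balls appearing below. We then set
\begin{equation}\label{def:alpha}
\beta=\tfrac12-\tfrac1q,\qquad\alpha_0=\min\{\gamma,\sigma/2,\beta/2\}.
\end{equation}

We begin with piecewise homogeneous media in the unit ball $B$. A \emph{configuration} $\Omega$ is either $B$ itself, regarded as one side, or it is determined by a graph $x_3=g(x')$ with $g(0)=0$ and $|\nabla g|\le\kappa\le\frac1{100}$, which divides $B$ into two sides. In the interface case we put $\Omega=B$, and in the boundary case $\Omega$ is the upper side.

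\begin{lem}\label{lem:const}
Let $\Omega$ be a configuration. Let $\bar a$ be $\eta^3$--monotone and independent of $x$ on each side, with $|\bar a(0)|\le\Lambda$. Let $w\in\cH^1(\Omega)$ solve $\dv\bar a(\nabla w)=0$, and in the boundary case let $w$ vanish on the graph. Take a vector field $b$ that is constant on each side, a side $O$ of $\Omega$, a point $x\in\ol O\cap B(0,\frac12)$, and $\lambda\in(0,\frac1{32}]$. Then
\begin{align*}
\inf_{b'\in\RR^3}\lambda^{-3/2}\|\nabla w-b'\|_{L^2(O\cap B(x,\lambda))}
&\le C\lambda^\sigma\|\nabla w-b\|_{L^2(\Omega)}\\
&\quad+C(\lambda)\,\kappa\,(\|\nabla w\|_{L^2(\Omega)}+\Lambda).
\end{align*}
\end{lem}
\begin{proof}
1) The map $x\mapsto(x',x_3-g(x'))$ flattens the graph and preserves volume. It changes the gradient and the flux by at most $C\kappa(|\nabla w|+\Lambda)$. We compare the transformed function with the solution of the flat problem in $B(0,\frac{15}{16})$ having the same boundary values. By monotonicity their gradients differ in $L^2$ by at most $C\kappa(\|\nabla w\|_{L^2(\Omega)}+\Lambda)$. So it suffices to treat $g=0$ on this smaller ball $B'$, for $x\in B(0,\frac58)$ and $\lambda\le\frac1{16}$. In the boundary case we extend $w$ and $b$ by zero.

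2) Let $i\in\{1,2\}$, and let $b^\pm$ be the values of $b$ on the two sides. Test the identity $\partial_3\partial_iw=\partial_i\partial_3w$ with a function $\psi\in C_c^\infty(B')$ having a nonzero integral over $\{x_3=0\}$. It follows that $|b_i^+-b_i^-|\le C\|\nabla w-b\|_{L^2(B')}$, and hence
\[\|\partial_iw-b_i^-\|_{L^2(B')}\le C\|\nabla w-b\|_{L^2(B')}.\]
The difference quotients of $w$ in direction $i$ solve a homogeneous linear equation with measurable coefficients, across the interface or with zero boundary values. The inequalities of De Giorgi and Caccioppoli thus yield
\[\|\nabla\partial_iw\|_{L^2(\Omega\cap B(x,\lambda))}\le C\lambda^{1/2+\sigma}\|\nabla w-b\|_{L^2(B')}.\]
In the interior of each side, $w$ belongs to $W^{2,2}_{\rm loc}$. There we have $|\partial_j\bar a(\nabla w)|\le C|\partial_j\nabla w|$ and $\eta^3|\partial_3\nabla w|^2\le\partial_3\bar a(\nabla w)\cdot\partial_3\nabla w$. Inserting the equation, we infer
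\[|\partial_3\nabla w|\le C(|\nabla\partial_1w|+|\nabla\partial_2w|).\]
Poincar\'e's inequality on $O\cap B(x,\lambda)$ now implies the assertion.
\end{proof}

Let $a:G\times\RR^3\to\RR^3$ be measurable and $\eta$--monotone in $\xi$. We assume that there are numbers $R\ge1$ and $\Lambda\ge0$ with the following property. For each piece $D$ of size $r$ there is an $\eta$--monotone field $a_D$, which is a pattern in $x$, such that
\begin{equation}\label{ass:a}
\begin{gathered}
|a(x,0)|,\ |a_D(x,0)|\le\Lambda,\qquad|a(x,\xi)-a_D(x,\xi)|\le\mu(x)|\xi|+\mu'(x)\ \text{ on }D,\\
0\le\mu\le C,\qquad\|\mu\|_D\le R\,\omega(r),\qquad\|\mu'\|_D\le\Lambda\,\omega(r).
\end{gathered}
\end{equation}
Let $\ph\in\cH^1_0(G)$ solve $\dv a(x,\nabla\ph)=0$. We abbreviate $o_r=o_r(\nabla\ph)$ and $m_r=m_r(\nabla\ph)$. The next lemma is the core of the paper.

\begin{lem}\label{lem:step}
There is a constant $C_1$ such that
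\[o_{\lambda r}\le C_1\lambda^\sigma o_r+C(\lambda)\,e(r)\]
for all $r\in(0,1]$ and $\lambda\in(0,2^{-9}]$, where
\[e(r)=\min\big\{R\,\omega(r)^{2\beta}(m_r+\Lambda),\ \omega(r)(R\|\nabla\ph\|_\infty+\Lambda)\big\}.\]
\end{lem}
\begin{proof}
1) Since $o_{\lambda r}\le\lambda^{-3/2}m_r$, we may assume that $\omega(r)$ is small, depending on $\lambda$. Then either $r\ll\ep$ or $\ep\ll r\ll1$. The relevant surface is $\Sigma\cup S$ in the first case and $\Sigma\cup\Gamma$ in the second one.

Let $D'$ be a piece of size $\lambda r$ with center $x$. If $x$ has at least the distance $r/8$ from the surface, we work in $B(x,r/8)$. Otherwise we use the ball with radius $r$ around a nearest point of the surface. We rescale this ball to $B$, keeping the gradients unchanged. Its intersection with $G$ becomes a configuration $\Omega$ with $\kappa\le C\omega(r)$. We have $D'=O\cap B(x,\lambda')$ for a side $O$ and $\lambda'\in\{\lambda,8\lambda\}$. Put $D''=O\cap B(x,2\lambda')$.

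Each side lies in a piece of size $r$. On the side, let $a^0$ be the field provided by \eqref{ass:a}, let $P$ be the pattern closest to $\nabla\ph$, and let $b$ be the mean value of $P$. From now on, norms without a domain refer to $\Omega$. We introduce
\[\cL=\|\nabla\ph\|_{L^q}+\Lambda,\qquad\cE=\|\mu\nabla\ph\|_{L^2}+\|\mu'\|_{L^2}+\omega(r)\cL.\]
Note that $\|\nabla\ph-P\|_{L^2}\le Co_r$ and $|b|\le C\cL$. Meyers' theorem gives $\cL\le C(m_r+\Lambda)$. We estimate $\|\mu\nabla\ph\|_{L^2}$ by $C\|\mu\|_{L^2}^{2\beta}\cL$ or by $\|\mu\|_{L^2}\|\nabla\ph\|_\infty$. It follows that $\cE\le Ce(r)$.

2) Let $\ep\ll r$, and let $\delta$ be the rescaled period. We write $\langle\cdot\rangle$ for the mean over a period. On each side and for $\xi\in\RR^3$ there is a unique periodic function $\phi_\xi$ with mean zero such that $V_\xi=\xi+\nabla\phi_\xi$ solves $\dv a^0(V_\xi)=0$. We set $\bar a(\xi)=\langle a^0(V_\xi)\rangle$. There is a periodic field $\psi_\xi$ with $a^0(V_\xi)-\bar a(\xi)=\curl\psi_\xi$. Testing the cell problems, one sees that $\bar a$ is $\eta^3$--monotone, $|\bar a(0)|\le C\Lambda$, and
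\begin{equation}\label{est:cell}
\begin{gathered}
\langle|V_\xi-V_{\xi'}|^2\rangle\le C|\xi-\xi'|^2,\\
\langle|V_\xi|^2\rangle+\delta^{-2}\langle|\phi_\xi|^2+|\psi_\xi|^2\rangle\le C(|\xi|+\Lambda)^2.
\end{gathered}
\end{equation}
If $r\ll\ep$, we simply put $V_\xi=\xi$ and $\bar a=a^0$.

In both cases, let $w\in\ph+\cH^1_0(\Omega)$ solve $\dv\bar a(\nabla w)=0$. Then $\|\nabla w\|_{L^q}\le C\cL$ by Meyers' theorem. Let $b'$ be the mean of $\nabla w$ over $D''$, so that $|b'|\le C(\lambda)\cL$. We claim that
\begin{align}
\|\nabla w-b\|_{L^2}&\le C(\|\nabla\ph-P\|_{L^2}+\cE),\label{est:claim1}\\
\|\nabla\ph-V_{b'}\|_{L^2(D')}&\le C\|\nabla w-b'\|_{L^2(D'')}+C(\lambda)\cE.\label{est:claim2}
\end{align}
Since $V_{b'}$ is a pattern, these inequalities and Lemma~\ref{lem:const} imply the assertion. If $r\ll\ep$, we test with $\ph-w$ and obtain $\|\nabla\ph-\nabla w\|_{L^2}\le C\cE$, which yields the claim. So let $\ep\ll r$.

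3) Choose an integer multiple $s\in[\delta^{1/2},2\delta^{1/2}]$ of $\delta$. Then $s^\beta+\delta/s\le C\omega(r)$ by \eqref{def:alpha}. We tile $\RR^3$ by cubes $Q$ of side length $s$ and take a partition of unity $(\rho_Q)$ with $\rho_Q\in C_c^\infty(2Q)$ and $|\nabla\rho_Q|\le C/s$. Let $\cQ$ be the set of cubes such that $8Q$ is contained in a side of $\Omega$. We write $\xi_Q$ for the mean of $\nabla w$ over $Q\in\cQ$, and $V_Q$, $\phi_Q$, $\psi_Q$ for the maps associated with $\xi_Q$ on that side. Set
\[z=w+\sum_{Q\in\cQ}\rho_Q\phi_Q\in\ph+\cH^1_0(\Omega).\]

Let $d$ be the distance to the boundaries of the sides and $\Omega_t=\{x\in\Omega\,|\,d(x)\le t\}$. As $|\Omega_t|\le Ct$, H\"older's inequality yields
\begin{equation}\label{est:layer}
\big\||\nabla w|+|\nabla\ph|+\Lambda\big\|_{L^2(\Omega_t)}\le Ct^\beta\cL.
\end{equation}
Caccioppoli's inequality for $\nabla w$ then bounds $\nabla^2w$ in $L^2(\Omega_{2t}\setminus\Omega_t)$ by $Ct^{\beta-1}\cL$. We sum over dyadic $t\ge2s$ and use Poincar\'e's inequality to obtain
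\begin{equation}\label{est:meso}
\sum_{Q\in\cQ}\|\nabla w-\xi_Q\|_{L^2(4Q)}^2\le Cs^{2\beta}\cL^2.
\end{equation}
The function $\rho=\sum_{Q\in\cQ}\rho_Q$ is equal to $1$ on $\Omega\setminus\Omega_{20s}$. On $2Q$ with $Q\in\cQ$ we have
\[\nabla z-V_Q=\nabla w-\xi_Q-(1-\rho)\nabla\phi_Q+\sum_{Q'\in\cQ}\big(\rho_{Q'}(\nabla\phi_{Q'}-\nabla\phi_Q)+\phi_{Q'}\nabla\rho_{Q'}\big).\]
Only neighbors $Q'\subset4Q$ contribute, and for them $|Q|\,|\xi_Q-\xi_{Q'}|^2$ is bounded by the corresponding summand in \eqref{est:meso}. Estimates \eqref{est:cell}, \eqref{est:layer} and \eqref{est:meso} thus lead to
\begin{equation}\label{est:z}
\sum_{Q\in\cQ}\|\nabla z-V_Q\|_{L^2(2Q)}^2+\|\nabla z\|_{L^2(\Omega_{20s})}^2\le C(s^\beta+\delta/s)^2\cL^2\le C\cE^2.
\end{equation}

4) By \eqref{est:cell} and \eqref{est:layer}--\eqref{est:z} we can write
\[a^0(\nabla z)-\bar a(\nabla w)=\sum_{Q\in\cQ}\rho_Q\big(a^0(V_Q)-\bar a(\xi_Q)\big)+h_1=\curl\sum_{Q\in\cQ}\rho_Q\psi_Q+h_2\]
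with $\|h_i\|_{L^2}\le C\cE$. Hence $\dv a^0(\nabla z)=\dv h_2$ in $\Omega$. On the other hand, $a^0(\nabla\ph)$ differs from the solenoidal field $a(\nabla\ph)$ by at most $\cE$ in $L^2$. Testing with $\ph-z$, we derive $\|\nabla\ph-\nabla z\|_{L^2}\le C\cE$, and therefore
\begin{equation}\label{est:phi}
\sum_{Q\in\cQ}\|\nabla\ph-V_Q\|_{L^2(Q)}^2\le C\cE^2.
\end{equation}
The means of $V_Q$ and $P$ over $Q$ are $\xi_Q$ and $b$, so that
\[\sum_{Q\in\cQ}|Q|\,|\xi_Q-b|^2\le C\big(\|\nabla\ph-P\|_{L^2}^2+\cE^2\big).\]
Together with \eqref{est:layer}, \eqref{est:meso} and $|b|\le C\cL$, this shows \eqref{est:claim1}.

A cube $Q\in\cQ$ which meets $D'$ is contained in $D''$, and \eqref{est:cell} gives
\[\|V_Q-V_{b'}\|_{L^2(Q)}\le C\|\nabla w-b'\|_{L^2(Q)}.\]
The rest of $D'$ lies in $\Omega_{20s}$. There we use \eqref{est:layer} and $\|V_{b'}\|_{L^2(\Omega_{20s})}\le C(\lambda)s^{1/2}\cL$. So \eqref{est:claim2} follows from \eqref{est:phi}.
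\end{proof}

We iterate the lemma twice. The first bound in $e(r)$ provides a uniform estimate of $\nabla\ph$, and the second one then recovers the modulus $\omega$ without a loss.

\begin{thm}\label{thm:static}
Let \eqref{ass:a} hold, and let $\ph\in\cH^1_0(G)$ solve $\dv a(x,\nabla\ph)=0$. Then $\|\nabla\ph\|_X\le C(R)\Lambda$.
\end{thm}
\begin{proof}
1) We fix $\lambda\le2^{-9}$ with $C_1\lambda^{\sigma/2}\le\frac12$. Let $k$ be large. Consider radii $r_i=\lambda^ir_0$, $0\le i\le n$, which all belong to $[k\ep,1/k]$ or all to $(0,\ep/k]$. Set $m=\max_im_{r_i}$. Summing the estimate of Lemma~\ref{lem:step}, we obtain
\[\sum_{i=0}^no_{r_i}\le2o_{r_0}+CRk^{-2\alpha\beta}(m+\Lambda).\]
Take nested pieces $D_i$ of size $r_i$ with the same center, and let $P_i=(\nabla\ph)_{D_i}$. For large $k$ the norm of a pattern on $D_i$ is equivalent to its root mean square over a period. In this norm, $P_0$ is bounded by $Cm_{r_0}$ and $P_{i+1}-P_i$ by $C(o_{r_i}+o_{r_{i+1}})$. It follows that $m\le C(m_{r_0}+\sum_io_{r_i})$. Fixing a sufficiently large $k=k(R)$, we conclude
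\begin{equation}\label{est:dini}
m\le C(m_{r_0}+\Lambda).
\end{equation}
The energy estimate yields $\|\nabla\ph\|_2\le C\Lambda$. So \eqref{est:dini} with $r_0=1/k$ implies $m_{\ep/k}\le C(R)\Lambda$. (If $k^2\ep>1$, this bound is immediate.) We then use \eqref{est:dini} with $r_0=\ep/k$ and let $n\to\infty$. Lebesgue's differentiation theorem gives $\|\nabla\ph\|_\infty\le C(R)\Lambda$.

2) We have $\omega(r)\le\lambda^{-\alpha}\omega(\lambda r)$ and $\alpha\le\sigma/2$. Lemma~\ref{lem:step} and step~1) thus show
\[\frac{o_{\lambda r}}{\omega(\lambda r)}\le\frac12\,\frac{o_r}{\omega(r)}+C(R)\Lambda.\]
For $r\in[\lambda,1]$ the quotient is bounded by $C\|\nabla\ph\|_\infty$. The assertion follows by induction.
\end{proof}

\begin{cor}\label{cor:static}
Let $\ph\in\cH^1_0(G)^2$. Let $A$ be symmetric with two diagonal $3\times3$ blocks, $\eta I\le A\le\eta^{-1}I$, and $\|A\|_X\le R$.
\begin{enumerate}
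\item[(a)] If $\dv(\theta(\nabla\ph+k)+F)=0$, then $\|\nabla\ph\|_X\le C(\|k\|_X+\|F\|_X)$.
\item[(b)] If $\dv(A(\nabla\ph+k)+F)=0$, then $\|\nabla\ph\|_W\le C(R)(\|k\|_W+\|F\|_W)$ for $W\in\{X,Y\}$.
\item[(c)] If $v\in D(M)$ and $\dv(Av+F)=0$, then
\begin{align}
\|v\|_Y&\le C(R)(\|v\|_2+\|Mv\|_2+\|F\|_Y),\label{est:S1}\\
\|v\|_X&\le C(R)(\|v\|_2+\|Mv\|_4+\|F\|_X).\label{est:S2}
\end{align}
\end{enumerate}
\end{cor}
\begin{proof}
The two components decouple. For (a) we take $a(\xi)=\theta(\xi+k)+F$ and $a_D(\xi)=\theta_D(\xi+k_D)+F_D$ in each of them. Then
\[|a(\xi)-a_D(\xi)|\le\mu_D(|\xi|+\|k\|_\infty)+C|k-k_D|+|F-F_D|.\]
By \eqref{est:law}, condition \eqref{ass:a} holds with $R=C$ and $\Lambda=C(\|k\|_X+\|F\|_X)$. For (b) we use $a(\xi)=A\xi+F$ and $a_D(\xi)=A_D\xi+F_D$. The linear solution operator $F\mapsto\nabla\ph$ is thus bounded on $X$. It is also bounded on $L^2(G)$, and hence on $Y$. We apply it to $Ak+F$. Part (c) follows with $k=\cK v$ from Lemmas~\ref{lem:X} and \ref{lem:K}, since $W^{1,4}(G)\hra C^{1/4}(\ol G)$.
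\end{proof}

\section{Linear regularity results}\label{sec:lin}

Let $\hat u,f\in Z(T)$. We set $A=\chi(\hat u)$ and $A_j=\partial_t^jA$, and we study the problem
\begin{equation}\label{eq:lin}
A\partial_tu=Mu+f,\qquad u(t)=0\ \text{ for }t\le0.
\end{equation}
The chain rule and Lemma~\ref{lem:X} yield
\begin{equation}\label{est:A}
\|A(t)\|_X+\|A_1(t)\|_X+\|A_2(t)\|_Y+\|A_3(t)\|_2\le C(\|\hat u\|_{Z(T)})
\end{equation}
for a.e.\ $t<T$. Let $u\in Z(T)$ solve \eqref{eq:lin}. Since $M$ is closed, the functions $u_k$ with $k\in\{0,1,2\}$ take values in $D(M)$ and satisfy
\begin{equation}\label{eq:uk}
Mu_k=Au_{k+1}+F_k,\qquad\dv(Au_{k+1}+F_k)=0.
\end{equation}
Here we use the abbreviations
\begin{align*}
F_0&=-f,&F_1&=A_1u_1-f_1,\\
F_2&=2A_1u_2+A_2u_1-f_2,&F_3&=3A_1u_3+3A_2u_2+A_3u_1-f_3.
\end{align*}
All these functions are bounded in $L^2(G)$ because $Y\hra L^4(G)$.

Let $v$ be Lipschitz in time with values in $L^2(G)$ and solve $A\partial_tv=Mv+h$. The dissipativity of $M$ implies the energy inequality
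\begin{equation}\label{est:energy}
\frac{\rm d}{{\rm d}t}\int_GAv\cdot v\dd x\le\int_G(A_1v+2h)\cdot v\dd x.
\end{equation}
In particular, solutions of \eqref{eq:lin} are unique. We apply \eqref{est:energy} to the backward difference quotients of $u_2$ and pass to the limit. For a.e.\ $t>t_0\ge0$, this leads to
\begin{equation}\label{est:u3}
\eta\|u_3(t)\|_2^2\le\eta^{-1}\|u\|_{Z(t_0)}^2+\int_{t_0}^t\int_G(A_1u_3-2F_3)\cdot u_3\dd x\dd s.
\end{equation}
In the following estimate the leading constant only depends on the past of $\hat u$.

\begin{lem}\label{lem:apriori}
Let $t_0\ge0$, $T=t_0+\tau$, $\|\hat u\|_{Z(t_0)}\le r\le R$, $\|\hat u\|_{Z(T)}\le R$, and $0<\tau\le\min\{1,1/R\}$. Then each solution $u\in Z(T)$ of \eqref{eq:lin} fulfills
\begin{equation}\label{est:apriori}
\|u\|_{Z(T)}\le C(r)\big(\|u\|_{Z(t_0)}+\|f\|_{Z(T)}\big)+\tau^{1/2}C(R)\|u\|_{Z(T)}.
\end{equation}
\end{lem}
\begin{proof}
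We call a quantity controlled if it is bounded for a.e.\ $t\in(t_0,T)$ by an expression as on the right of \eqref{est:apriori}. Integration from $t_0$ shows that $\|u\|_X$, $\|u_1\|_2$ and $\|u_2\|_2$ are controlled. Estimate \eqref{est:A} and Lemma~\ref{lem:X} yield
\[\|\partial_t(A_1u_1)\|_Y+\|\partial_t(2A_1u_2+A_2u_1)\|_2+\|F_3+f_3\|_2\le C(R)\|u\|_{Z(T)}.\]
At time $t_0$ the norms $\|A_1u_1\|_Y$ and $\|2A_1u_2+A_2u_1\|_2$ are less than $C(r)\|u\|_{Z(t_0)}$. So $\|F_1\|_Y$ and $\|F_2\|_2$ are controlled, and by \eqref{est:u3} also $\|u_3\|_2$.

Since $\|\hat u(t)\|_X\le r+1$, we have $\|A(t)\|_X\le C(r)$. In view of \eqref{eq:uk}, inequality \eqref{est:S1} with $v=u_2$ and $F=F_1$ now controls $\|u_2\|_Y$, and thus $\|Mu_1\|_4$. Finally, \eqref{est:S2} with $v=u_1$ and $F=F_0$ controls $\|u_1\|_X$.
\end{proof}

\begin{prop}\label{prop:lin}
For all $\hat u,f\in Z(T)$, problem \eqref{eq:lin} has a unique solution in $Z(T)$.
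\end{prop}
\begin{proof}
1) We convolve $\hat u$ and $f$ in time with a mollifier supported in $[0,1/n]$. This does not increase their norms in $Z(T)$. The resulting coefficient $A^n$ belongs to $C^3([0,T],L^\infty(G))$ and tends to $A$ uniformly. The operators $A^n(t)^{-1}M$ have the common domain $D(M)$, and they are m-dissipative for the equivalent norms $\|A^n(t)^{1/2}\cdot\|_2$. Kato's theory of hyperbolic evolution equations thus applies, see Sections~5.4 and 5.5 of \cite{Pa}. We use it for \eqref{eq:lin} and its first two time derivatives. No compatibility conditions arise because the data vanish for $t\le0$. We obtain a solution
\[u^n\in C^3([0,T],L^2(G))\cap C^2([0,T],D(M))\]
of the regularized problem, and it satisfies \eqref{eq:uk}.

2) Estimate \eqref{est:S1} first bounds $u^n_1$ in $Y$, hence the corresponding function $F_1$, and then $u_2^n$. Afterwards, \eqref{est:S2} bounds $u_1^n$ in $X$. So $u^n$ is contained in $Z(T)$. Applying Lemma~\ref{lem:apriori} with $r=R$ on finitely many short intervals, we see that $(u^n)$ is bounded in $Z(T)$. A weak$^*$ accumulation point solves \eqref{eq:lin}.
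\end{proof}

\section{Local wellposedness}\label{sec:lwp}

Let $f$ belong to $Z(T)$ for all $T>0$. We first compare two solutions.

\begin{lem}\label{lem:unique}
Let $u$ and $\tilde u$ solve \eqref{eq:maxwell} up to time $T$ for the currents $f$ and $\tilde f$, and let $|\partial_tu|,|\partial_t\tilde u|\le L$. Then
\[\sup_{t\le T}\|u(t)-\tilde u(t)\|_2\le C(L,T)\int_0^T\|f-\tilde f\|_2\dd t.\]
\end{lem}
\begin{proof}
The difference $v=u-\tilde u$ satisfies
\[\chi(u)\partial_tv=Mv+f-\tilde f+(\chi(\tilde u)-\chi(u))\partial_t\tilde u.\]
So \eqref{est:energy} and Gronwall's inequality imply the result.
\end{proof}

The next proposition includes the first existence step, for which $t_0=0$.

\begin{prop}\label{prop:ext}
For each $r>0$ there are numbers $\tau\in(0,1]$ and $R>0$ with the following property. If $u$ solves \eqref{eq:maxwell} up to time $t_0\ge0$ and
\[\|u\|_{Z(t_0)}+\|f\|_{Z(t_0+1)}\le r,\]
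then $u$ extends to a solution with $\|u\|_{Z(t_0+\tau)}\le R$.
\end{prop}
\begin{proof}
Let $E(R,\tau)$ be the set of $\hat u\in Z(t_0+\tau)$ which have norm at most $R$ and coincide with $u$ for $t\le t_0$. It is complete in the metric of $L^\infty((0,t_0+\tau),L^2(G))$. For $R\ge Cr$ it contains the reflection
\[\hat u(t_0+s)=6u(t_0-s)-8u(t_0-2s)+3u(t_0-3s).\]
Let $\Phi(\hat u)$ be the solution of \eqref{eq:lin}. By uniqueness it is equal to $u$ for $t\le t_0$. With the constants from \eqref{est:apriori}, we fix $R\ge\max\{r,Cr,2C(r)r\}$ and take $\tau\le\min\{1,1/R\}$ with $\tau^{1/2}C(R)\le\frac12$. Then $\Phi$ maps $E(R,\tau)$ into itself.

For $\hat u,\check u\in E(R,\tau)$ the difference $v=\Phi(\hat u)-\Phi(\check u)$ vanishes for $t\le t_0$ and solves
\[\chi(\hat u)\partial_tv=Mv+(\chi(\check u)-\chi(\hat u))\partial_t\Phi(\check u).\]
By \eqref{est:energy}, the map $\Phi$ has the Lipschitz constant $\tau C(R)$. After decreasing $\tau$, it possesses a fixed point.
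\end{proof}

We now show that the time derivative alone controls the full norm, uniformly in $\ep$.

\begin{prop}\label{prop:tame}
Let $u$ solve \eqref{eq:maxwell} up to time $T\le T'$, and let $|\partial_tu|\le L$ and $\|f\|_{Z(T)}\le L$. Then $\|u\|_{Z(T)}\le C(L,T')$.
\end{prop}
\begin{proof}
All constants in this proof may depend on $L$ and $T'$. We use the notation of Section~\ref{sec:lin} with $\hat u=u$.

1) The chain rule yields $|A_1|\le C$ and
\[|F_2|\le C(1+|u_2|)+|f_2|,\qquad|F_3|\le C(1+|u_2|^2+|u_3|)+|f_3|.\]
For a.e.\ $x$ we apply the Gagliardo--Nirenberg inequality to $u_1(\cdot,x)$ on $[-1,t]$, obtaining
\[\int_0^t|u_2|^4\dd s\le C+C\int_0^t|u_3|^2\dd s.\]
Hence \eqref{est:u3} with $t_0=0$ and Gronwall's inequality imply $\|u_3(t)\|_2\le C$. Consequently, the norms $\|u_2\|_2$, $\|Mu_2\|_2$, $\|Mu_1\|_2$ and $\|Mu\|_\infty$ are bounded by $C$.

2) Integrating \eqref{eq:maxwell}, we see that $\theta(u(t))-\int_0^tf\dd s$ is solenoidal. Corollary~\ref{cor:static}(a) with $k=\cK u(t)$ thus gives $\|u(t)\|_X\le C$. So $\|A(t)\|_X\le C$, and \eqref{est:S1} shows $\|u_1\|_Y\le C$. Using this bound, \eqref{est:S2} and \eqref{est:S1}, we derive
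\[\|u_1\|_X\le C(1+\|u_2\|_4),\qquad\|u_2\|_Y\le C(1+\|A_1\|_X\|u_1\|_Y)\le C(1+\|u_1\|_X).\]
Since $Y\hra L^{9/2}(G)$, we have $\|u_2\|_4\le C\|u_2\|_2^{1/10}\|u_2\|_Y^{9/10}$. These inequalities bound $\|u_2\|_Y$ and $\|u_1\|_X$.
\end{proof}

\begin{thm}\label{thm:lwp}
Let $\theta$ be a medium of scale $\ep\in(0,1]$, and let $f\in Z(T)$ for all $T>0$. Then the following assertions hold.
\begin{enumerate}
\item[(1)] There are a time $T_+=T_+(f)\in(0,\infty]$ and a unique maximal solution $u$ of \eqref{eq:maxwell}, which belongs to $Z(T)$ for all $T<T_+$. If $\|f\|_{Z(1)}\le r$, then $T_+>\tau$ and $\|u\|_{Z(\tau)}\le R$ for positive numbers $\tau(r)$ and $R(r)$ not depending on $\ep$.
\item[(2)] If $T_+<\infty$, then $\limsup_{t\to T_+}\|\partial_tu(t)\|_\infty=\infty$.
\item[(3)] Let $T<T_+(f)$. Let $(f^n)$ be bounded in $Z(T+1)$ and tend to $f$ in $L^1((0,T),L^2(G))$. Then $T_+(f^n)>T$ for large $n$. The corresponding solutions $u^n$ are bounded in $Z(T)$, and $u^n\to u$ and $\partial_tu^n\to\partial_tu$ uniformly on $[0,T]\times G$.
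\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Lemma~\ref{lem:unique} and Proposition~\ref{prop:ext}. If $T_+<\infty$ and $\partial_tu$ is bounded, then Proposition~\ref{prop:tame} bounds $u$ in $Z(T)$ uniformly for $T<T_+$. Proposition~\ref{prop:ext} then extends $u$ beyond $T_+$, which proves (2).

For (3), let $L=1+\sup_{t\le T}\|\partial_tu(t)\|_\infty$. Let $T_n$ be the supremum of all $t\le T$ such that $u^n$ exists and $|\partial_tu^n|\le L$ up to time $t$. By Propositions~\ref{prop:tame} and \ref{prop:ext}, the solutions $u^n$ are bounded in $Z(T_n+\tau)$ for some $\tau>0$ independent of $n$. Set $T_n'=\min\{T,T_n+\tau\}$. Lemma~\ref{lem:unique} shows that $u^n-u$ tends to $0$ in $L^2(G)$, uniformly on $[0,T_n']$. Interpolation in time gives the same for $\partial_t(u^n-u)$. By Lemma~\ref{lem:X}(d) the convergence is uniform in $x$. For large $n$ we infer $|\partial_tu^n|\le L$ up to time $T_n'$, and hence $T_n=T$.
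\end{proof}

\begin{rem}\label{rem:data}
Initial value problems can be reduced to \eqref{eq:maxwell}. We take $1$ as the initial time. Let $v_0,\dots,v_3\in D(M)\cap X$ with $Mv_k\in X$. Assume that the polynomial $p(t)=\sum_k(t-1)^kv_k/k!$ satisfies the equation in \eqref{eq:maxwell} and its first two time derivatives at $t=1$. These are the compatibility conditions. Let $\psi$ be a smooth function vanishing for $t\le0$ and equal to $1$ near $t=1$. We redefine $f$ for $t<1$ such that $\psi p$ becomes a solution. The new current belongs to $Z(T)$. Proposition~\ref{prop:ext} with $t_0=1$ yields a solution with $u(1)=v_0$, whose existence time only depends on the norms of $v_k$, $Mv_k$ and $f$. In particular, for $f=0$ one can take any pulse $v_0\in C_c^\infty$ supported in a part of $G$ where the law is smooth and independent of $\ep$. The new current is then independent of $\ep$, too.
\end{rem}

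\section{Homogenization}\label{sec:hom}

Let $\theta^\ep$, $\ep\in(0,1]$, be media of scale $\ep$ with the same constants, the same surface $\Gamma$, and the same law $\Theta$ in (A3). Let $f\in W^{3,\infty}_{\rm loc}(\RR,C^\alpha_\Gamma)$ vanish for $t\le0$. We write $u^\ep$ and $T^\ep_+$ for the maximal solution and its existence time.

For $x\in G\setminus\Gamma$ and $\xi\in\RR^6$, the cell problem
\[V=\xi+\nabla_y\Phi,\qquad\Phi\in\cH^1(\TT^3)^2,\qquad\dv_y\Theta(x,y,V)=0\]
has a unique solution $V=V(x,y,\xi)$ by monotonicity. The \emph{homogenized law} is
\[\theta_0(x,\xi)=\int_{\TT^3}\Theta(x,y,V(x,y,\xi))\dd y.\]
Both maps vanish for $\xi=0$. For $x$ and $\tilde x$ in the same set $G_j$, testing the cell problems yields
\begin{multline}\label{est:hom}
\|V(x,\cdot,\xi)-V(\tilde x,\cdot,\tilde\xi)\|_{L^2(\TT^3)}+|\theta_0(x,\xi)-\theta_0(\tilde x,\tilde\xi)|\\
\le C\big(|\xi-\tilde\xi|+|x-\tilde x|^\gamma|\xi|\big).
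\end{multline}
A \emph{solution} of the homogenized problem
\begin{equation}\label{eq:hom}
\partial_t\theta_0(\bar u)=M\bar u+f,\qquad\bar u(0)=0,
\end{equation}
on $[0,T]$ belongs to $W^{1,\infty}((0,T),L^2(G))\cap L^\infty((0,T),D(M))$. We call it \emph{regular} if $\partial_t\bar u$ is bounded in $C^\alpha_\Gamma$. For instance, this is true for the $\cH^3$--solutions considered in \cite{SS1}.

To describe the oscillations, we use the unfolding operator of \cite{CDG},
\[(\cT_\ep h)(x,y)=h(\ep\lfloor x/\ep\rfloor+\ep y),\qquad x\in\RR^3,\quad y\in[0,1)^3,\]
where $h$ is extended by zero. It preserves the $L^2$--norm. We identify $[0,1)^3$ with $\TT^3$.

\begin{prop}\label{prop:limit}
Assume that $T^\ep_+>T$ and $\|u^\ep\|_{Z(T)}\le R$ along a sequence $\ep\to0$. Then \eqref{eq:hom} has exactly one solution $\bar u$ on $[0,T]$, and it is regular. Along the sequence and uniformly for $t\in[0,T]$, we have
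\begin{equation}\label{eq:conv}
\begin{gathered}
u^\ep\rightharpoonup\bar u,\quad\partial_tu^\ep\rightharpoonup\partial_t\bar u,\quad\theta^\ep(u^\ep)\rightharpoonup\theta_0(\bar u)\quad\text{in }L^2(G),\\
\cT_\ep u^\ep\to V(x,y,\bar u(t,x))\quad\text{in }L^p(G\times\TT^3)\text{ for all }p<\infty.
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
1) Let $\|h\|_X\le R$. For $z\in\ep\ZZ^3$ with $|z|\le r$ and $\ep\le r\le\frac14$ we have
\[\|h(\cdot+z)-h\|_{L^2(\RR^3)}\le CR(\omega(r)+r^{1/2}).\]
To see this, compare $h$ with patterns on pieces of size $2r$, and use the sup-norm near $\Sigma\cup\Gamma$. This estimate controls the translations of $\cT_\ep h$ in $x$. A translation by $z$ in $y$ changes $\cT_\ep h$ in $L^2$ by at most $CR|z|^\alpha$. Here we use Lemma~\ref{lem:X}(d) and that the $\ep|z|$--neighborhood of $\Sigma\cup S$ has measure at most $C|z|$ by (A2).

The theorems of Kolmogorov--Riesz and Arzel\`a--Ascoli now provide a subsequence along which $\cT_\ep u^\ep$ tends to a function $U$ in $C([0,T],L^2(G\times\TT^3))$. The functions $U$ and $\partial_tU$ are bounded by $R$. Setting $\bar u=\int U\dd y$, we obtain the first limit in \eqref{eq:conv}. The second one follows since $\partial_t^2u^\ep$ is bounded in $L^2(G)$. Assumption (A3) implies that $\cT_\ep\theta^\ep(u^\ep)$ converges to $\Theta(x,y,U)$.

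2) The fields $Mu^\ep$ are bounded in $L^2(G)$, and $\theta^\ep(u^\ep)-\int_0^tf\dd s$ is solenoidal. Testing with functions $\ep\psi(x)\phi(x/\ep)$ for $\psi\in C_c^\infty(G)$ and $\phi\in C^\infty(\TT^3)$, we deduce $\curl_yU=0$ and $\dv_y\Theta(x,y,U)=0$. This means that $U=V(x,y,\bar u)$. So \eqref{eq:conv} holds along the subsequence. As $M$ is weakly closed, $\bar u$ solves \eqref{eq:hom}.

Fix $t$ and a set $D=G_j\cap B(x,r)$ with $x\in\ol{G_j}$ and $r\le1$. The patterns $(\partial_tu^\ep(t))_D$ are bounded and $\ep\ZZ^3$--periodic, so that their weak accumulation points are constants. Hence $\inf_c\|\partial_t\bar u(t)-c\|_D\le Rr^\alpha$. By Campanato's theorem, $\bar u$ is regular.

3) It remains to show uniqueness, for which we use the relative energy method of \cite{Da}. Let $\tilde u$ be any solution of \eqref{eq:hom} and $\tilde U=V(x,y,\tilde u)$. By \eqref{est:hom}, this function is Lipschitz in $t$ with values in $L^2(G\times\TT^3)$. Since $\partial_u\Theta$ is symmetric, we have $\Theta=\nabla_uW$ for a potential $W$. The quantity
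\[e=\Theta(\tilde U)\cdot(\tilde U-U)-W(\tilde U)+W(U)\]
is comparable to $|\tilde U-U|^2$, and it satisfies
\begin{align*}
\partial_te&=\partial_t\big(\Theta(\tilde U)-\Theta(U)\big)\cdot(\tilde U-U)\\
&\quad-\big(\Theta(\tilde U)-\Theta(U)-\partial_u\Theta(U)(\tilde U-U)\big)\cdot\partial_tU.
\end{align*}
The last term is bounded by $CRe$. In the first term, one factor is divergence free and the other one is curl free in $y$. Its mean over $\TT^3$ is thus equal to
\[\partial_t\big(\theta_0(\tilde u)-\theta_0(\bar u)\big)\cdot(\tilde u-\bar u)=M(\tilde u-\bar u)\cdot(\tilde u-\bar u),\]
which has a nonpositive integral over $G$. Gronwall's inequality yields $\tilde U=U$, and hence $\tilde u=\bar u$. In particular, the whole sequence converges.
\end{proof}

We can now prove our main result.

\begin{thm}\label{thm:hom}
For $T>0$ the following assertions are equivalent.
\begin{enumerate}
\item[(a)] We have $T^\ep_+>T$ for all sufficiently small $\ep$, and
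\[\limsup_{\ep\to0}\|\partial_tu^\ep\|_{L^\infty((0,T)\times G)}<\infty.\]
\item[(b)] The homogenized problem \eqref{eq:hom} has a regular solution $\bar u$ on $[0,T]$.
\end{enumerate}
They are true for some $T>0$. If they hold, then $\bar u$ is the only solution of \eqref{eq:hom} on $[0,T]$, the functions $u^\ep$ are bounded in $Z(T)$ for small $\ep$, the limits \eqref{eq:conv} are valid as $\ep\to0$, and
\begin{equation}\label{est:amplitude}
\limsup_{\ep\to0}\ \sup_{t\le T}\|u^\ep(t)\|_X\le C\sup_{t\le T}\|\bar u(t)\|_{C^\alpha_\Gamma}.
\end{equation}
\end{thm}
\begin{proof}
1) By Theorem~\ref{thm:lwp}, assertion (a) holds for some $T>0$. If (a) is true, Proposition~\ref{prop:tame} bounds $u^\ep$ in $Z(T)$. Proposition~\ref{prop:limit} then yields (b), the uniqueness of $\bar u$, and \eqref{eq:conv}.

2) Let (b) hold. Suppose that $u^\ep$ is bounded in $Z(T')$ for some $T'\le T$ along a sequence $\ep\to0$. We show that the limit improves this bound to one which is determined by $\bar u$ and $f$ only.

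Proposition~\ref{prop:limit} gives \eqref{eq:conv} on $[0,T']$ with the given function $\bar u$. By \eqref{eq:uk}, the fields $M\partial_t^ju^\ep(t)$ are bounded in $L^4(G)$ for $j\in\{0,1\}$, and hence also $M\partial_t^j\bar u(t)$. Lemma~\ref{lem:K} allows us to write
\[\partial_t^ju^\ep=\nabla\ph_j^\ep+\partial_t^j\bar u+k_j^\ep,\qquad k_j^\ep=\cK\partial_t^j(u^\ep-\bar u),\quad\ph_j^\ep(t)\in\cH^1_0(G)^2.\]
The functions $k_j^\ep(t)$ tend weakly to $0$ in $W^{1,4}(G)$, uniformly in $t$. Since $\alpha<\frac14$, they converge to $0$ in $C^\alpha(\ol G)$, and thus $\sup_t\|k_j^\ep(t)\|_X\to0$.

Equations \eqref{eq:maxwell} and \eqref{eq:hom} imply that $\theta^\ep(u^\ep)-\theta_0(\bar u)$ is solenoidal. Because of \eqref{est:hom}, we have $\|\theta_0(\bar u)\|_{C^\alpha_\Gamma}\le C\|\bar u\|_{C^\alpha_\Gamma}$. We apply Corollary~\ref{cor:static}(a) with $k=\bar u+k_0^\ep$ and $F=-\theta_0(\bar u)$. It yields \eqref{est:amplitude} on $[0,T']$ along the sequence. For small $\ep$ the coefficient $A=\partial_u\theta^\ep(u^\ep)$ is therefore bounded in $X$ by a number $R_0$ which only depends on $\sup_{t\le T}\|\bar u(t)\|_{C^\alpha_\Gamma}$.

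Next, $A\partial_tu^\ep-f$ is solenoidal. Corollary~\ref{cor:static}(b) with $k=\partial_t\bar u+k_1^\ep$ and $F=-f$ shows that
\begin{equation}\label{est:L}
\sup_{t\le T'}\|\partial_tu^\ep(t)\|_\infty\le C(R_0)\sup_{t\le T}\big(\|\partial_t\bar u(t)\|_{C^\alpha_\Gamma}+\|f(t)\|_{C^\alpha_\Gamma}+1\big)=:L
\end{equation}
for all sufficiently small $\ep$ in the sequence. The number $L$ depends neither on $T'$, nor on the sequence, nor on the assumed bound in $Z(T')$.

3) Let $T_\ep$ be the supremum of all $t\le T$ such that $t<T^\ep_+$ and $|\partial_tu^\ep|\le L$ up to time $t$. By Propositions~\ref{prop:tame} and \ref{prop:ext}, there are numbers $\tau,R>0$ independent of $\ep$ with
\[T^\ep_+\ge T_\ep+\tau\qquad\text{and}\qquad\|u^\ep\|_{Z(T_\ep+\tau)}\le R.\]
Suppose that $T_\ep<T$ along a sequence $\ep\to0$. We may assume that $T_\ep\to T_*$, and we put $T'=\min\{T,T_*+\tau/2\}$. For small $\ep$ we then have $T_\ep<T'<T_\ep+\tau$. So step~2) applies, and \eqref{est:L} contradicts the definition of $T_\ep$. Consequently, $T_\ep=T$ for all small $\ep$, which proves (a). Estimate \eqref{est:amplitude} follows from step~2) with $T'=T$.
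\end{proof}

\begin{rem}\label{rem:kerr}
The Kerr law $\theta_e=(a_0+a_1|E|^2)E$ with $a_1\ge0$ violates the upper bounds in (A1). One can replace $|E|^2$ by $\psi(|E|^2)$ for a smooth nondecreasing function $\psi$ which is the identity on $[0,\varrho^2]$ and eventually constant. The solutions of the modified problem solve the original one as long as $|E|\le\varrho$. By Theorem~\ref{thm:lwp} this is true on a time interval independent of $\ep$, for arbitrarily large currents. So uniform existence and homogenization hold for the Kerr law on this interval. They hold on all of $[0,T]$ if the modified law has a regular homogenized solution there and the right-hand side of \eqref{est:amplitude} is less than $\varrho$. Since the constant in \eqref{est:amplitude} depends on $\varrho$, this restricts the size of $\bar u$ in $C^\alpha_\Gamma$. It does not restrict the derivatives of $\bar u$.
\end{rem}

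\begin{thebibliography}{99}
\bibitem{Al} G.~Allaire, Homogenization and two-scale convergence. \emph{SIAM J. Math. Anal.} 23 (1992), 1482--1518.
\bibitem{AS} C.~Amrouche and N.E.H.~Seloula, $L^p$-theory for vector potentials and Sobolev's inequalities for vector fields: application to the Stokes equations with pressure boundary conditions. \emph{Math. Models Methods Appl. Sci.} 23 (2013), 37--92.
\bibitem{AFK} S.~Armstrong, S.J.~Ferguson and T.~Kuusi, Homogenization, linearization, and large-scale regularity for nonlinear elliptic equations. \emph{Comm. Pure Appl. Math.} 74 (2021), 286--365.
\bibitem{ASm} S.~Armstrong and C.K.~Smart, Quantitative stochastic homogenization of convex integral functionals. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 423--481.
\bibitem{AL} M.~Avellaneda and F.-H.~Lin, Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.} 40 (1987), 803--847.
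\bibitem{BLP} A.~Bensoussan, J.-L.~Lions and G.~Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}. North-Holland, 1978.
\bibitem{BJL} X.~Blanc, M.~Josien and C.~Le~Bris, Precised approximations in elliptic homogenization beyond the periodic setting. \emph{Asymptot. Anal.} 116 (2020), 93--137.
\bibitem{CDG} D.~Cioranescu, A.~Damlamian and G.~Griso, The periodic unfolding method in homogenization. \emph{SIAM J. Math. Anal.} 40 (2008), 1585--1620.
\bibitem{Da} C.M.~Dafermos, The second law of thermodynamics and stability. \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.
\bibitem{DH} C.M.~Dafermos and W.J.~Hrusa, Energy methods for quasilinear hyperbolic initial-boundary value problems. Applications to elastodynamics. \emph{Arch. Rational Mech. Anal.} 87 (1985), 267--292.
\bibitem{DIW} T.~Dohnal, M.~Ionescu-Tira and M.~Waurick, Well-posedness and exponential stability of nonlinear Maxwell equations for dispersive materials with interface. \emph{J. Differential Equations} 383 (2024), 24--77.
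\bibitem{ELN} M.~Eller, J.E.~Lagnese and S.~Nicaise, Decay rates for solutions of a Maxwell system with nonlinear boundary damping. \emph{Comput. Appl. Math.} 21 (2002), 135--165.
\bibitem{Gi} M.~Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}. Princeton University Press, 1983.
\bibitem{GT} D.~Gilbarg and N.S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.
\bibitem{Jo} M.~Josien, Some quantitative homogenization results in a simple case of interface. \emph{Comm. Partial Differential Equations} 44 (2019), 907--939.
\bibitem{Ka} T.~Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems. \emph{Arch. Rational Mech. Anal.} 58 (1975), 181--205.
\bibitem{LPS} I.~Lasiecka, M.~Pokojovy and R.~Schnaubelt, Exponential decay of quasilinear Maxwell equations with interior conductivity. \emph{NoDEA Nonlinear Differential Equations Appl.} 26 (2019), Paper 51.
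\bibitem{LY} R.J.~LeVeque and D.H.~Yong, Solitary waves in layered nonlinear media. \emph{SIAM J. Appl. Math.} 63 (2003), 1539--1560.
\bibitem{Me} N.G.~Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations. \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 189--206.
\bibitem{NS} S.~Neukamm and M.~Sch\"affner, Lipschitz estimates and existence of correctors for nonlinearly elastic, periodic composites subject to small strains. \emph{Calc. Var. Partial Differential Equations} 58 (2019), Paper 46.
\bibitem{Pa} A.~Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}. Springer, 1983.
\bibitem{PZ} R.H.~Picard and W.M.~Zaj\k{a}czkowski, Local existence of solutions of impedance initial-boundary value problem for non-linear Maxwell equations. \emph{Math. Methods Appl. Sci.} 18 (1995), 169--199.
\bibitem{PS} M.~Pokojovy and R.~Schnaubelt, Boundary stabilization of quasilinear Maxwell equations. arXiv:1812.07118.
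\bibitem{SS1} R.~Schnaubelt and M.~Spitz, Local wellposedness of quasilinear Maxwell equations with absorbing boundary conditions. arXiv:1812.03803.
\bibitem{SS2} R.~Schnaubelt and M.~Spitz, Local wellposedness of quasilinear Maxwell equations with conservative interface conditions. arXiv:1811.08714.
\bibitem{Sh} Z.~Shen, \emph{Periodic Homogenization of Elliptic Systems}. Birkh\"auser, 2018.
\bibitem{SB} J.E.~Sipe and R.W.~Boyd, Nonlinear susceptibility of composite optical materials in the Maxwell Garnett model. \emph{Phys. Rev. A} 46 (1992), 1614--1629.
\bibitem{Sp} M.~Spitz, Local wellposedness of nonlinear Maxwell equations with perfectly conducting boundary conditions. arXiv:1805.00684.
\bibitem{SH} D.~Stroud and P.M.~Hui, Nonlinear susceptibilities of granular matter. \emph{Phys. Rev. B} 37 (1988), 8719--8724.
\bibitem{We} N.~Wellander, Homogenization of the Maxwell equations: Case II. Nonlinear conductivity. \emph{Appl. Math.} 47 (2002), 255--283.
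\end{thebibliography}

\end{document}
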